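\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\def\Z{\mathbb{Z}}\def\Q{\mathbb{Q}}\def\C{\mathbb{C}}\def\F{\mathbb{F}}
\def\K{\mathbb{K}}\def\HH{\mathbb{H}}\def\Qb{\overline{\Q}}
\def\G{\Gamma}\def\D{\Delta}\def\eps{\varepsilon}
\def\cS{\mathcal{S}}\def\cB{\mathcal{B}}\def\cG{\mathcal{G}}
\def\cX{\mathcal{X}}\def\cZ{\mathcal{Z}}\def\cC{\mathcal{C}}\def\cK{\mathcal{K}}
\def\fp{\mathfrak{p}}\def\fg{\mathfrak{g}}\def\fsl{\mathfrak{sl}}
\def\wti{\widetilde}\def\what{\widehat}\def\ol{\overline}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\PGL}{PGL}
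\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\vol}{vol}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title[Finite quotients of bounded depth]{Finite quotients of bounded depth, the Thurston norm and the rigidity of closed hyperbolic $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that closed hyperbolic 3-manifolds are distinguished from each other by those finite quotients of their fundamental groups which are extensions of a direct product of simple groups $\PSL_n(\F_p)$ by a metabelian group. Along the way we prove that every isomorphism of the corresponding completions is regular and induces an isometry of the Thurston norms.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the following question: which finite quotients of the fundamental group are needed to tell two hyperbolic 3-manifolds apart?

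Until recently it was not known whether all finite quotients together suffice. Wilton--Zalesskii \cite{WZ17} showed that they detect hyperbolicity. Boileau--Friedl \cite{BF15} called an isomorphism of profinite completions \emph{regular} if its effect on first homology comes from an isomorphism of the integral homology groups. They proved that a regular isomorphism preserves the Thurston norm and the fibered classes, and they pointed out the rigidity problem for hyperbolic manifolds. Jaikin-Zapirain \cite{JZ20} then showed that fiberedness is a profinite property. For hyperbolic manifolds, Liu \cite{Li23,Li25} proved regularity up to a scalar and rigidity up to finite ambiguity, and Hanany \cite{Ha26} removed the scalar. Finally Xu \cite{Xu26} proved that lattices in $\PSL_2(\C)$ with the same finite quotients are isomorphic; see also \cite{Ho26}.

These results need all finite quotients. Their proofs begin by passing to a cover provided by the work of Agol and Wise, about whose deck group nothing is known, and they continue with further covers of that cover. In number theory the situation is better: by Sa\"idi--Tamagawa \cite{ST22} a number field is determined by the maximal 3-step solvable quotient of its absolute Galois group. Solvable groups cannot suffice for 3-manifolds, because of homology spheres. We show that one layer of simple groups and two abelian layers do suffice.

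Fix any integer $p_0\geq 5$. We call a finite group \emph{semisimple} if it is a direct product, possibly empty, of groups $\PSL_n(\F_p)$, where $n$ and $p$ are primes and $p\geq p_0$. Let $\cS$ be the class of finite groups that have a metabelian normal subgroup with semisimple quotient. Our main result is the following.

\begin{theorem}\label{mainthm}
Let $M$ and $N$ be closed hyperbolic 3-manifolds. If $\pi_1(M)$ and $\pi_1(N)$ have the same quotients in $\cS$, then $M$ and $N$ are isometric.
\end{theorem}

The hypothesis says that the $\cS$-completions of the two groups are isomorphic, see Lemma~\ref{lem:completion}. Such an isomorphism matches the finite covers of $M$ and of $N$ whose monodromy group is semisimple. The main step towards Theorem~\ref{mainthm} is the next theorem. It gives the Thurston norm statement of \cite{BF15} with no regularity hypothesis, and with $\cS$ in place of the class of all finite groups.

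\begin{theorem}\label{thm:norm}
Let $M$ and $N$ be closed hyperbolic 3-manifolds, and suppose given an isomorphism between the $\cS$-completions of their fundamental groups. Let $M'$ and $N'$ be corresponding finite covers with semisimple monodromy group. Then the induced isomorphism $\what{H_1(M';\Z)}\to\what{H_1(N';\Z)}$ comes from an isomorphism $H_1(M';\Z)\to H_1(N';\Z)$, and the dual of the latter is an isometry of the Thurston norms.
\end{theorem}

The special cover is not visible to the class $\cS$, and the difficulty is to do without it. We take many copies of such a cover and deform the resulting permutation representation, by bending along immersed surfaces, to a Zariski dense representation into $\SL_n$. Its reductions give simple quotients which still separate convex cocompact subgroups and still detect the Thurston norm. Regularity is proved separately, from the torsion of the symmetric powers of the holonomy and a theorem of Ax. The Thurston norm then lets us match a quasi-Fuchsian surface in a cover of $M$ with one in the corresponding cover of $N$, and Whitney's theorem on graphs lets us match their complements. It follows that these two covers have the same finite quotients of \emph{every} type. At this point we apply Xu's theorem. Thus Theorem~\ref{mainthm} uses that theorem, and strengthens it for closed manifolds.

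Several ideas are borrowed. Bending is due to Johnson--Millson \cite{JM87}. Joining many covers to obtain a simple quotient is a classical device for Fuchsian and free groups, see \cite{Ev00,Wi12}. We detect the norm by a variant of the method of Friedl--Vidussi \cite{FV15}, and we compare twisted Alexander polynomials as in \cite{BF15}. Transcendence and reduction modulo primes were first applied to regularity, in one variable, in \cite{Li25,Ha26}. Embedded surfaces are studied through the full profinite completion in \cite{CL26}.

\begin{remark}
\noindent{\bf 1.} Infinitely many simple groups are needed. The $1/m!$ surgeries on a hyperbolic knot give infinitely many hyperbolic manifolds with perfect fundamental group, and the $m$-th of these groups has no non-trivial quotient of order at most $m$.

\noindent{\bf 2.} We treat only closed manifolds, and we obtain no bound on the order of a distinguishing quotient.
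\end{remark}

We do not know whether both abelian layers are needed.

\begin{question}
Does Theorem~\ref{mainthm} remain true if `metabelian' is replaced by `abelian' in the definition of $\cS$?
\end{question}

Section~\ref{sec:completion} introduces the $\cS$-completion and Section~\ref{sec:tap} collects what we need about twisted Alexander polynomials. The simple quotients are constructed in Section~\ref{sec:simple}. We prove Theorem~\ref{thm:norm} in Section~\ref{sec:norm} and Theorem~\ref{mainthm} in Section~\ref{sec:rigid}.

\subsection*{Convention.} Manifolds and surfaces are closed and oriented, and they are connected unless we say otherwise. We write $x(\phi)$ for the Thurston norm of $\phi$. It is multiplicative under finite covers \cite{Ga83}, and we use the same letter for a class and its pull-backs. We use the following facts about a hyperbolic 3-manifold group, see \cite{Ag13,AFW15}. It has a finite index subgroup that maps onto a non-abelian free group. Its finitely generated subgroups are separable. Those of infinite index are either convex cocompact or virtual fiber subgroups.

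\section{The $\cS$-completion of a group}\label{sec:completion}

\subsection{The definition of the $\cS$-completion}
The class of semisimple groups and the class $\cS$ are closed under quotients and subdirect products. For a finitely generated group $\pi$, the \emph{$\cS$-completion} $\wti{\pi}$ is the inverse limit of the quotients of $\pi$ that lie in $\cS$. The inverse limit of the semisimple quotients is the \emph{semisimple completion}. It is a characteristic quotient of $\wti\pi$, and it is a product of simple groups with finitely many factors of each order. We keep the notation $\what\pi$ for the profinite completion.

\begin{lemma}\label{lem:completion}
Finitely generated groups $\G$ and $\D$ with the same quotients in $\cS$ have isomorphic $\cS$-completions.
\end{lemma}

\begin{proof}
Let $\G(n)$ be the intersection of the kernels of all epimorphisms from $\G$ onto groups in $\cS$ of order at most $n$. Then $\G/\G(n)$ lies in $\cS$. So it is a quotient of $\D$, and therefore of $\D/\D(n)$. By symmetry these two finite groups are isomorphic. The isomorphisms $\G/\G(n)\to\D/\D(n)$ form an inverse system of non-empty finite sets, and its limit is non-empty.
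\end{proof}

\subsection{Groups with isomorphic $\cS$-completions}\label{sec:setup}
Suppose that $\wti\G$ and $\wti\D$ have been identified with one group $\wti G$, and let $G$ be the common semisimple completion. For an open subgroup $V$ of $G$ we write $\G_V$, $\D_V$ and $\wti V$ for its preimages in $\G$, $\D$ and $\wti G$. For a subgroup $J$ of $\G$ or $\D$ we write $\ol J$ for the closure of its image in $G$. If $\G=\pi_1(M)$ and $\D=\pi_1(N)$, then $M_V$ and $N_V$ denote the corresponding covers. Both have degree $[G:V]$.

\begin{lemma}\label{lem:transport}
Let $V$ be an open subgroup of $G$.
\begin{enumerate}
\item The abelianization of $\wti V$ is the profinite completion of both $H_1(\G_V;\Z)$ and $H_1(\D_V;\Z)$.
\item Let $A$ be a finite $\wti V$-module on which $\wti U$ acts through an abelian group, for some open $U\subset V$. Then for $i=0,1$ we have
\[ H^i(\G_V;A)\cong H^i(\D_V;A)\quad\text{and}\quad H_i(\G_V;A)\cong H_i(\D_V;A).\]
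\end{enumerate}
\end{lemma}

\begin{proof}
We may take $U$ normal in $G$. Let $f$ be a homomorphism from $\G_V$ to a finite group such that $f(\G_U)$ is metabelian. If $K$ is the normal core in $\G$ of $\G_U\cap\ker f$, then $\G/K\in\cS$. Hence $f$ extends continuously to $\wti V$. This proves (1). A crossed homomorphism $\G_V\to A$ is a homomorphism to $A\rtimes\operatorname{Aut}(A)$ under which $\G_U$ has metabelian image, so it also extends. Thus $H^i(\G_V;A)=H^i(\wti V;A)$ for $i=0,1$, and likewise for $\D$. The statement about homology follows by Pontryagin duality.
\end{proof}

We call a representation $\D\to\GL_w(\F_p)$ \emph{admissible} if its image in $\PGL_w(\F_p)$ is semisimple. An admissible representation extends to $\wti G$, and so it also defines a representation of $\G$. It is scalar on some $\wti U$. Therefore Lemma~\ref{lem:transport} applies to it, to its dual, and to their twists by characters of $\wti V$ with values in a finite commutative $\F_p$-algebra.

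\section{Twisted Alexander polynomials of hyperbolic 3-manifolds}\label{sec:tap}

\subsection{Degrees of twisted Alexander polynomials}
Let $X$ be a hyperbolic 3-manifold, $\phi\in H^1(X;\Z)$ a non-zero class and $\alpha$ a $w$-dimensional representation of $\pi_1(X)$ over a field. Let $\Delta_i$ be the order of the $i$-th homology of $X$ twisted by $\alpha\otimes t^\phi$. If $\Delta_1\ne0$ we put
\[ d(X,\phi,\alpha)=\deg\Delta_1-\deg\Delta_0-\deg\Delta_2,\]
and otherwise we put $d(X,\phi,\alpha)=-\infty$. This is the degree of the Reidemeister torsion. It is additive under direct sums. By Shapiro's lemma, tensoring $\alpha$ with the permutation representation of a finite cover amounts to passing to that cover.

\begin{lemma}\label{lem:degree}
\begin{enumerate}
\item We have $d(X,\phi,\alpha)\leq w\,x(\phi)$, with equality if $\phi$ is fibered.
\item There are a square matrix $B$ over $\Z[\pi_1(X)]$ and an integer $c$, both independent of $\alpha$, such that $d(X,\phi,\alpha)=\deg\det(\alpha\otimes t^\phi)(B)-cw$. Here the zero polynomial has degree $-\infty$.
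\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \cite[Theorems~1.1 and~1.2]{FK06}. For (2) take a handle decomposition with one 0-handle and one 3-handle. Choose a 1-handle and a 2-handle such that $\phi$ is non-zero on the loops $a$ and $b$ given by the core of the first and the cocore of the second. Delete the corresponding row and column from the second boundary matrix to obtain $B$. By \cite[Theorem~2.2]{Tu01} the claim holds with $c=|\phi(a)|+|\phi(b)|$.
\end{proof}

\subsection{Symmetric powers of the holonomy}
Let $\rho\colon\pi_1(X)\to\SL_2(\C)$ be a lift of the holonomy. We may take its entries in a number field $E$. For all but finitely many primes $\fp$ of $E$ with residue field a prime field $\F_p$, the reduction of $\rho$ maps onto $\SL_2(\F_p)$, see \cite{LR98,We84}.

Let $L=H_1(X;\Z)/\text{torsion}$ and let $k\geq1$. For every character $\chi\colon L\to\C^\times$ the representation $\Sym^k\rho\otimes\chi$ is irreducible and non-trivial, so its homology vanishes in degrees 0 and 3. Hence the twisted chain complex over $E[L]$ is equivalent to a square matrix in degrees 1 and 2. Its determinant $\tau_k\in E[L]$ is the torsion, and
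\[ H_1(X;\Sym^k\rho\otimes\chi)\neq0\quad\Longleftrightarrow\quad\tau_k(\chi)=0.\]
The representation $\Sym^k\rho$ is acyclic on every finite cover of $X$, by \cite[VII.6.7]{BW00}. Therefore
\begin{equation}\label{eq:nonzero}
\tau_k(\chi)\ne0\quad\text{for every $\chi$ of finite order.}
\end{equation}
In particular $d(X,\phi,\rho)=\deg\tau_1(t^\phi)\geq0$.

\begin{lemma}\label{lem:span}
The differences of the elements of $L$ that occur in one and the same $\tau_k$, with $k$ ranging over the even numbers, span $L\otimes\Q$.
\end{lemma}

\begin{proof}
Write $T_k(X)=|\tau_k(1)|$. M\"uller \cite{Mu12}, see also \cite[Theorem~7.4]{MP14}, showed that for $m\geq3$
\[ \pm\log\frac{T_{2m}(X)}{T_{2m-2}(X)}=\sum_\gamma\log\big|1-e^{-m\lambda(\gamma)}\big|-\frac{2m}{\pi}\vol(X).\]
Here $\gamma$ runs over the primitive conjugacy classes, $\lambda(\gamma)$ is the complex length, and the sign depends only on the convention for torsion.

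Suppose that a primitive class $\phi$ vanishes on all the differences. Then $\tau_k(t^\phi)$ is a monomial for each even $k$. So the double cover $X_2$ defined by $\phi$ satisfies $T_k(X_2)=T_k(X)^2$. Comparing the formulas for $X_2$ and $X$ gives
\[ \sum_{\phi(\gamma)\text{ odd}}\log\left|\frac{1+e^{-m\lambda(\gamma)}}{1-e^{-m\lambda(\gamma)}}\right|=0\quad\text{for all }m\geq3.\]
Let $\ell+i\theta_1,\dots,\ell+i\theta_s$ be the complex lengths of the shortest geodesics in this sum. The sum equals $2e^{-m\ell}\big(\sum_j\cos(m\theta_j)+o(1)\big)$. For infinitely many $m$ all the cosines are close to 1, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $N'\to N$ be a finite regular cover of a hyperbolic 3-manifold, let $\psi\in H^1(N';\Z)$ be non-zero and let $\eps>0$. There is a finite regular cover $X\to N$, factoring through $N'$, such that $\pi_1(X)$ maps onto a non-abelian free group and
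\[ d(X,\psi',\rho)\geq(2-\eps)\,[X:N']\,x(\psi)\]
for every translate $\psi'$ of $\psi$ under the deck group of $N'$.
\end{lemma}

\begin{proof}
By Agol \cite{Ag08,Ag13} there is a finite regular cover $X_1\to N$, factoring through $N'$, in which each $\psi'$ lies in the closure of a fibered cone. We may assume that $\pi_1(X_1)$ maps onto a non-abelian free group. Consider $L$ and $\tau_1$ for $X_1$. By Lemma~\ref{lem:degree}, the width of the Newton polytope of $\tau_1$ in the direction of an integral fibered class is at least twice the norm of that class. By continuity its width in the direction $\psi'$ is at least $2[X_1:N']x(\psi)$.

Let $X$ be the cover of $X_1$ with deck group $L/nL$. Then $d(X,\psi',\rho)$ is the sum of the numbers $\deg\tau_1(\eta t^{\psi'})$ over the characters $\eta$ of $L/nL$. All these numbers are non-negative by \eqref{eq:nonzero}. They equal the width unless $\eta$ lies on a fixed proper subvariety, and the proportion of such $\eta$ tends to zero as $n\to\infty$.
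\end{proof}

\section{Simple quotients of hyperbolic 3-manifold groups}\label{sec:simple}

In this section $N$ is a hyperbolic 3-manifold, $\D=\pi_1(N)$, and $G$ is the semisimple completion of $\D$.

\subsection{Covers of degree prime to a given prime}

\begin{lemma}\label{lem:primeto}
For every prime $\ell$ there is a finite cover $Y\to N$ of degree prime to $\ell$ with $b_1(Y)\geq2$.
\end{lemma}

\begin{proof}
Choose a finite index normal subgroup $K$ of $\D$ and an epimorphism $f\colon K\to F$ onto a non-abelian free group. Let $I=\ker f$, and let $S$ be the preimage of a Sylow $\ell$-subgroup of $\D/K$. Let $S_0$ consist of the elements of $S$ that fix the subspace $f^*H^1(F;\Q)$ of $H^1(K;\Q)$ pointwise.

We first arrange that $S_0$ normalizes $I$. For each coset in $S/K$ that does not normalize $I$, choose a representative $s$ and an element $a_s\in I$ such that $c_s=f(sa_ss^{-1})\neq1$. Fix a prime $q\ne\ell$. Each $c_s$ is non-zero in the homology of the last term of the mod $q$ derived series of $F$ that contains it. So for a deep enough term $F_1$ of this series, the non-trivial powers of the $c_s$ that lie in $F_1$ are non-zero in $H_1(F_1;\Q)$. Let $K_1$ be the normal core of $f^{-1}(F_1)$ in $S$, so that $K/K_1$ is a $q$-group. Let $S_1$ be the preimage of a Sylow $\ell$-subgroup of $S/K_1$. Suppose that $ks\in S_1$, with $k\in K$ and $s$ as above. Then $ks$ conjugates a power of $a_s$ lying in $I\cap K_1$ to an element whose image in $H_1(f(K_1);\Q)$ is non-zero. So after replacing $(S,K,F)$ by $(S_1,K_1,f(K_1))$ the group $S_0$ normalizes $I$. The index of $S$ in $\D$ is still prime to $\ell$, and $S/K$ is still an $\ell$-group.

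An outer automorphism of $F$ of finite order that acts trivially on $H_1(F;\Q)$ is trivial \cite{BT68}. Hence $S_0/I$ is the direct product of $F$ and a finite group, and $f$ extends to $S_0$.

Now let $r$ be a large prime. Each element of $S\setminus S_0$ fixes only a proper subspace of $\Hom(F,\mu_r)\subset\Hom(K,\mu_r)$. So there are two characters $\chi_1,\chi_2$ of $F$ of order $r$ which, as characters of $K$, have stabilizer $S_0$ and lie in different $S$-orbits. We view them as characters of $S_0$ by means of $f$. Let $S_2$ be the preimage of a Sylow $\ell$-subgroup of $S/K^r[K,K]$. Its index in $S$ is a power of $r$, and the $\chi_i$ are trivial on $S_0\cap S_2$. By Frobenius reciprocity $\C[S/S_2]$ contains the two distinct irreducible representations $\Ind_{S_0}^S\chi_i$. Therefore
\[ b_1(S_2)\geq\sum_{i=1}^2\dim H^1(S_0;\chi_i)\geq\sum_{i=1}^2\dim H^1(F;\chi_i)\geq2.\qedhere\]
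\end{proof}

Such a cover $Y$ has a non-fibered class, so it contains an embedded non-separating quasi-Fuchsian surface. Similarly, if $\pi_1(X)$ maps onto a non-abelian free group, then $X$ contains two disjoint incompressible surfaces with connected complement. Neither of them is a fiber, so both are quasi-Fuchsian.

\subsection{Bending permutation representations}

\begin{proposition}\label{prop:bend}
Let $X\to N$ be a finite cover such that $\pi_1(X)$ maps onto a non-abelian free group. Let $J\subset\D$ be a convex cocompact subgroup of infinite index, possibly trivial, and let $g\in\D\setminus J$. There is a finite cover $D\to N$, not necessarily connected, such that the following holds for infinitely many $m$.

The number $n=m\deg X+\deg D$ is an odd prime. There are a product $\cB$ of groups $\SL_k$ and representations $W_b\colon\D\to\GL_n$ with determinant $\pm1$, given by integer polynomials in $b\in\cB$, such that:
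\begin{enumerate}
\item $W_1$ is the permutation representation of the union of $D$ and $m$ copies of $X$;
\item there are basis vectors $e\ne e'$ such that $W_b(J)$ fixes $e$ and $W_b(g)e=e'$ for all $b$;
\item for $b\in\cB(\Z)$ outside a proper subvariety, the Zariski closure of $W_b(\D)$ contains $\SL_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P,P'\subset X$ be disjoint quasi-Fuchsian surfaces with connected complement. For each prime $\ell$ dividing $\deg X$, let $Y_\ell$ be a cover of degree prime to $\ell$ that contains a non-separating quasi-Fuchsian surface $P_\ell$. We regard all these surfaces as immersed in $N$, in general position and away from the base point.

There is a connected finite cover $Z\to N$ with the following properties. It contains disjoint embedded lifts of $P$ and of the $P_\ell$. It also contains a point $z$ at which loops generating $J$ lift to loops and a loop representing $g$ lifts to a non-closed path, and these lifts miss the lifted surfaces. To see this, conjugate the surface groups so that their limit sets lie in small disjoint discs in the domain of discontinuity of $J$. By Klein's combination theorem they generate, together with $J$, a free product whose quotient manifold contains the desired configuration. This subgroup is separable, so the configuration embeds in a finite cover \cite{Sc78}.

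Let $D$ consist of $Z$ and $a_\ell\geq1$ copies of each $Y_\ell$. We choose the $a_\ell$ so that $\deg D\equiv1\bmod\deg X$. By Dirichlet's theorem $n$ is prime for infinitely many $m\geq2$. The union of $D$ and $m$ copies of $X$ contains $m+1$ chosen lifts of $P$, $m$ chosen lifts of $P'$ and $a_\ell+1$ chosen lifts of $P_\ell$. All of them are embedded and pairwise disjoint. Put
\[ \cB=\SL_{m+1}\times\SL_m\times\prod_\ell\SL_{a_\ell+1}.\]
The sheets of this cover form a basis of a flat bundle on $N$. Given $b\in\cB$ we change the parallel transport as follows. Whenever a path crosses one of the immersed surfaces, we apply the corresponding component of $b$, or its inverse according to the sign of the crossing, to the sheets that contain the chosen lifts. At a double curve the two operations involve disjoint sets of sheets, so they commute. Hence the new transport is invariant under homotopy and defines $W_b$. Properties (1) and (2) are clear, with $e$ the sheet of $z$.

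To prove (3) we look at two special values of $b$. For the first, let the components for $P$ and $P'$ act on two copies of $X$ by generators of a free subgroup of $\SL_2(\Z)$, and trivially otherwise. Then $W_b$ has a summand induced from a representation of $\pi_1(X)$ with non-abelian free image. So $W_b(\D)$ satisfies no law.

For the second value, call it $b_0$, take signed cyclic permutation matrices for $P$ and the $P_\ell$, and take $\operatorname{diag}(2,\frac12,1,\dots,1)$ for $P'$. Then $W_{b_0}$ is monomial. The underlying permutation action is transitive, because $Z$, $X\setminus P$ and the $Y_\ell\setminus P_\ell$ are connected. Since $n$ is prime, this action contains an $n$-cycle. A loop in $X$ that misses $P$ and crosses $P'$ once shows that the image is infinite. So the identity component of its Zariski closure is a non-trivial diagonal torus in $\SL_n$ normalized by an $n$-cycle. The $n$-th cyclotomic polynomial is irreducible, so this is the full diagonal torus.

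Now let $b$ be the generic point of $\cB$, over an algebraic closure of $\C(\cB)$, and let $\fg\subset\fsl_n$ be the Lie algebra of the Zariski closure of $W_b(\D)$. If $\fg$ had no non-zero nilpotent element, then $W_b(\D)$ would be virtually abelian. It would satisfy a law, and so would all its specializations. Hence $\fg$ has a non-zero nilpotent element. Specialize along a place centered at $b_0$. We obtain a subalgebra $\fg_0\subset\fsl_n(\C)$ of the same dimension, which is invariant under $W_{b_0}(\D)$ and contains a non-zero nilpotent element. As $\fg_0$ is invariant under the diagonal torus and does not consist of diagonal matrices, it contains an elementary matrix $e_{ij}$ with $i\neq j$. The translates of $e_{ij}$ under the $n$-cycle generate $\fsl_n$, since $n$ is prime. Thus $\fg=\fsl_n$.

It follows that for $b$ in a non-empty Zariski open set the action of $W_b(\D)$ on $\fsl_n$ is absolutely irreducible, and $W_b(\D)$ has an element whose order does not divide $|\GL_n(\F_3)|$. If such a $b$ is integral, then $W_b(\D)$ is infinite by Minkowski's lemma. The Lie algebra of its Zariski closure is then a non-zero invariant subspace of $\fsl_n$, which proves (3).
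\end{proof}

The set $\cB(\Z)$ is Zariski dense in $\cB$. For $b$ as in (3), strong approximation \cite{We84} shows that $W_b(\D)$ modulo $p$ contains $\SL_n(\F_p)$ for almost all $p$. Since $n$ is odd and the determinant is $\pm1$, the projective image is then exactly $\PSL_n(\F_p)$.

\subsection{Separability and the Thurston norm}

\begin{corollary}\label{cor:sep}
The map $\D\to G$ is injective. Let $J\subset\D$ be convex cocompact of infinite index and let $R$ be a finite normal subgroup of $G$. Then $\D\cap\ol JR=J$, and the natural map $\what J\to\ol J$ is an isomorphism.
\end{corollary}

\begin{proof}
Let $g\in\D\setminus J$. Proposition~\ref{prop:bend} gives epimorphisms $\D\to\PSL_n(\F_p)$, with $p$ arbitrarily large, under which $J$ fixes a line that $g$ moves. For large $p$ they kill $R$. Hence $g\notin\ol JR$. The case $J=1$ gives injectivity. Applying the result to the finite index subgroups of $J$ gives the last claim.
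\end{proof}

By Scott's argument \cite{Sc78} it follows that a given compact subset of $\HH^3/J$ embeds in $N_V$ for all sufficiently small open subgroups $V\supset\ol JR$.

\begin{corollary}\label{cor:detect}
Let $U$ be an open normal subgroup of $G$, let $\psi\in H^1(N_U;\Z)$ be non-zero and let $\eps>0$. There is an admissible representation $\alpha\colon\D\to\GL_w(\F_p)$ with $d(N_U,\psi,\alpha)\geq(1-\eps)\,w\,x(\psi)$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:bend} to the cover $X$ of Lemma~\ref{lem:cover}. The pull-back of $X$ to $N_U$ consists of $[G:U]$ copies of $X$, and on each of them $\psi$ pulls back to one of the classes $\psi'$. The components of the pull-back of $D$ contribute non-negative degrees. Hence, for large $m$,
\[ d(N_U,\psi,\rho\otimes W_1)\geq(2-\eps)\,m\deg X\cdot x(\psi)\geq(1-\eps)\,2n\,x(\psi).\]
By Lemma~\ref{lem:degree}(2) this lower bound follows from the non-vanishing of two coefficients of a determinant, and these are polynomials in $b$. So it also holds for $\rho\otimes W_b$ for some $b$ as in Proposition~\ref{prop:bend}(3). It then holds for the reduction $\alpha$ of $\rho\otimes W_b$ modulo almost every prime of $E$ of degree one. For almost all such primes the projective image of $\alpha$ is a subdirect product of $\PSL_2(\F_p)$ and $\PSL_n(\F_p)$, so $\alpha$ is admissible.
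\end{proof}

\section{The $\cS$-completion and the Thurston norm}\label{sec:norm}

\subsection{Two lemmas on tori}
Let $L$ and $L'$ be free abelian groups of rank $b\geq 1$, and let $T$ and $T'$ be the algebraic tori with these character groups. For an irreducible hypersurface $\cX\subset T$ let $L(\cX)\subset L$ be generated by the differences of the monomials in its equation. Up to finite index, $L(\cX)$ is the group of characters that are trivial on the identity component of the stabilizer of $\cX$. We use the same notation in $T'$.

\begin{lemma}\label{lem:ax}
Let $\K\supset\Qb$ be an algebraically closed field and let $a\colon L\otimes\K\to L'\otimes\K$ be an isomorphism. Let $\cX'\subset T'$ be an irreducible hypersurface and $\cZ\subsetneq T$ a closed subset, both defined over $\Qb$. Let $\xi'\in\cX'(\Qb)$ be a smooth point and let $\xi\in T(\K)$. Suppose that for all $u\in\Hom(L',\eps\K[[\eps]])$
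\[ \xi'\exp(u)\in\cX'\quad\Longrightarrow\quad\xi\exp(u\circ a)\in\cZ.\]
Then there is a subgroup $L_1\subset L$ with $a(L_1\otimes\K)=L'(\cX')\otimes\K$ and $\xi(L_1)\subset\Qb$.
\end{lemma}

\begin{proof}
Parametrize the formal germ of $\cX'$ at $\xi'$ as $z'=\xi'\exp(u)$, where the coordinates of $u$ are now power series without constant term in $b-1$ variables. Put $z=\xi\exp(u\circ a)$. Substituting arcs shows that $z$ lies on $\cZ$. The Zariski closure $\cX$ of $z$ has dimension at least $b-1$. So it is a component of $\cZ$, and it is defined over $\Qb$.

Suppose first that $\cX'$ is a coset $\{h'=\text{const}\}$. Then $z$ parametrizes a translate of a formal subgroup, so $\cX$ is a coset $\{h=\text{const}\}$. Comparing tangent spaces shows that $a(h)$ is proportional to $h'$. We take $L_1=\Z h$.

Now suppose that $\cX'$ is not a coset. Let $\cC$ be the Zariski closure of $(z',z)$ in $T'\times T$, and let $\cK$ be the smallest coset of a subtorus that contains $\cC$. Then $n=\dim\cK$ is the dimension of the $\Q$-span of the coordinates of $u$ and $u\circ a$. Ax \cite[Theorem~3]{Ax71} proved that $n$ power series without constant term that are linearly independent over $\Q$ generate, with their exponentials, a field whose transcendence degree is at least $n$ plus the rank of their Jacobian. Thus
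\[ \operatorname{trdeg}_\K\K(u)+\dim\cC\geq n+b-1.\]
The coset $\cK$ maps onto $T'$ while $\cC$ maps into $\cX'$. Hence $\dim\cC=n-1$, and the $b$ coordinates of $u$ are algebraically independent. In particular $\cX$ is not a coset, so $\cK$ also maps onto $T$.

Therefore $\cC$ is a component both of the preimage of $\cX'$ and of the preimage of $\cX$ in $\cK$. So the stabilizer of $\cC$ has the same identity component as the preimage of the stabilizer of $\cX'$, and as the preimage of the stabilizer of $\cX$. Dually, there are a finite index subgroup $L_1\subset L(\cX)$ and an injection $B\colon L_1\to L'(\cX')$ with image of finite index such that
\[ c(h):=z(h)/z'(Bh)\]
is constant for each $h\in L_1$. Taking logarithms gives $u(ah)=u(Bh)$, so $a=B$ on $L_1$. In the torus with character group $L_1$, the closures of the images of $\cX$ and $\cX'$ differ by the translation $c$. Both are defined over $\Qb$ and have finite stabilizer. Hence $c$ is defined over $\Qb$, and $\xi(h)=c(h)\,\xi'(Bh)\in\Qb$ for $h\in L_1$.
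\end{proof}

\begin{lemma}\label{lem:kummer}
Let $E$ be a number field, let $\xi'_1,\dots,\xi'_s\colon L'\to E^\times$ be injective homomorphisms, let $h_1,\dots,h_t\in\what{L'}\setminus L'$ and let $Y\subset E^\times$ be finite. There are infinitely many primes $\fp$ of degree one such that the reduction of each $\xi'_i$ modulo $\fp$, extended to $\what{L'}$, sends no $h_j$ into the reduction of $Y$.
\end{lemma}

\begin{proof}
Let $\Theta\subset E^\times$ be generated by $Y$ and the images of the $\xi_i'$, and let $\Theta_0=\Theta/\text{torsion}$. Consider the finitely many elements $\xi_i'(h_j)y^{-1}\in\what\Theta$ with $y\in Y$. They are non-trivial in $\what{\Theta_0}$, because the $\xi_i'$ are injective and $\what{L'}/L'$ is torsion-free.

By Kummer theory, see \cite{Ri79}, the automorphisms of $\Qb$ that fix $E$ and all roots of unity map onto an open subgroup of $\Hom(\Theta_0,\what\Z(1))$. An open subgroup is not covered by finitely many closed subgroups of infinite index. So some such automorphism $\sigma$ is non-trivial on all our elements, and it is so already modulo some integer $n$. By Chebotarev's theorem there are infinitely many primes $\fp$ of degree one with Frobenius $\sigma$ in $E(\mu_n,\Theta^{1/n})/E$. Modulo such a prime none of our elements is an $n$-th power, so none is trivial.
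\end{proof}

\subsection{Proof of Theorem~\ref{thm:norm}}
Let $\G=\pi_1(M)$ and $\D=\pi_1(N)$. In the notation of Section~\ref{sec:setup} we have $M'=M_V$ and $N'=N_V$ for an open subgroup $V$ of $G$. Let $L$ and $L'$ be the first homology groups of $M_V$ and $N_V$ modulo torsion. Lemma~\ref{lem:transport} gives an isomorphism $\Phi\colon\what L\to\what{L'}$. The first assertion of the theorem is equivalent to the following proposition.

\begin{proposition}\label{prop:regular}
We have $\Phi(L)=L'$.
\end{proposition}

\begin{proof}
We may assume that $L$ and $L'$ have rank $b\geq1$. Let $L_0=L\cap\Phi^{-1}(L')$. This subgroup of $L$ is saturated. It suffices to show that it has rank $b$, since then $\Phi(L)$ is a dense subgroup of $\what{L'}$ contained in $L'$.

Let $\rho\colon\D\to\SL_2(E)$ be the holonomy of $N$, and let $\cZ'_k\subset T'$ be the zero set of the polynomial $\tau_k$ of $N_V$. By Lemma~\ref{lem:span} we can choose components $\cX_1',\dots,\cX'_s$ of sets $\cZ_k'$, with $k$ even, such that the groups $L'(\cX_i')$ span $L'\otimes\Q$. By \eqref{eq:nonzero} no $\cX_i'$ lies in a proper algebraic subgroup. In such a variety the algebraic points with multiplicatively independent coordinates are Zariski dense \cite{AD01}. So we can choose smooth points $\xi_i'\in\cX_i'(\Qb)$ that are injective as homomorphisms $L'\to\Qb^\times$.

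Enumerate $L\setminus L_0$ and $\Qb^\times$. For each $j$ apply Lemma~\ref{lem:kummer} to the $\xi'_i$, to the images under $\Phi$ of the first $j$ elements of $L\setminus L_0$, and to the first $j$ algebraic numbers, using a number field that contains $E$. We obtain primes $\fp_j$ of degree one with residue characteristics $p_j\to\infty$, and we extend them to $\Qb$. Let $\K$ be a non-principal ultraproduct of the fields $\ol\F_{p_j}$. Reduction embeds $\Qb$ in $\K$.

A character of $L'$ with values in $\ol\F_p[\eps]/(\eps^m)$ has finite image, so it can be composed with $\Phi$. Passing to the ultraproduct we get bijections
\[ \Phi^*\colon T'\big(\K[\eps]/(\eps^m)\big)\to T\big(\K[\eps]/(\eps^m)\big)\]
that are compatible as $m$ varies. Let $a\colon L\otimes\K\to L'\otimes\K$ be the ultraproduct of the reductions of $\Phi$ modulo $p_j$, and put $\xi_i=\Phi^*\xi_i'\in T(\K)$. Then
\[ \Phi^*(\xi_i'\exp u)=\xi_i\exp(u\circ a).\]
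By the choice of the primes,
\begin{equation}\label{eq:transcendental}
\xi_i(h)\notin\Qb\quad\text{for all }h\in L\setminus L_0.
\end{equation}

For large $j$ the reduction of $\rho$ modulo $\fp_j$ is admissible, so it defines a representation $r_j\colon\G\to\SL_2(\F_{p_j})$. Let $r\colon\G\to\SL_2(\K)$ be the ultraproduct of the $r_j$. For a finitely presented group, the dimensions of twisted homology and cohomology in degree one are given by ranks of matrices. So they are preserved by ultraproducts, and Lemma~\ref{lem:transport} applies to them. First, $H^1(\D;\ad\rho)=0$ gives $H^1(\G;\ad r)=0$. The conjugacy class of $r$ is therefore open in the representation variety, and $r$ is conjugate to a representation over $\Qb$. It follows that the closed sets
\[ \cZ_k=\{\chi\in T\mid H_1(\G_V;\Sym^kr\otimes\chi)\ne0\}\]
are defined over $\Qb$. Second, for every $\chi\in T'(\K[\eps]/(\eps^m))$,
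\[ \dim_\K H_1(\D_V;\Sym^k\rho\otimes\chi)=\dim_\K H_1(\G_V;\Sym^kr\otimes\Phi^*\chi).\]
The case $m=1$ shows that $\cZ_k\ne T$. A point with values in $\K[[\eps]]$ lies on $\cZ'_k$, or on $\cZ_k$, if and only if the corresponding dimension is unbounded as $m\to\infty$. So $\Phi^*$ sends arcs on $\cZ_k'$ to arcs on $\cZ_k$.

Lemma~\ref{lem:ax} now gives subgroups $L_i\subset L$ with $a(L_i\otimes\K)=L'(\cX_i')\otimes\K$ and $\xi_i(L_i)\subset\Qb$. By \eqref{eq:transcendental} they lie in $L_0$. Hence $a(L_0\otimes\K)=L'\otimes\K$, and $L_0$ has rank $b$.
\end{proof}

We can therefore view the integral classes of $M_V$ and of $N_V$ as one and the same set of continuous homomorphisms $\wti V\to\what\Z$. This identification commutes with restriction, with corestriction and with conjugation by $\wti G$.

\begin{proof}[Proof of Theorem~\ref{thm:norm}]
It remains to compare the norms. They are multiplicative under covers, so we may assume that $V=U$ is normal in $G$. Let $\phi$ be a non-zero integral class and let $\alpha$ be the representation of Corollary~\ref{cor:detect} for $N_U$, $\phi$ and $\eps$.

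By \cite[Proposition~3.4]{BF15}, the degrees of $\Delta_0$ and $\Delta_1$, and the vanishing of $\Delta_1$, are determined by the dimensions of the zeroth and first homology groups with coefficients in $\alpha\otimes\F_p[\Z/n]$ for all $n$. Here the group acts on the second factor through $\phi$. If $\Delta_1\neq 0$, then $\Delta_2$ has the same degree as $\Delta_0$ of the dual representation \cite[Lemma~3.2]{BF15}. So Lemma~\ref{lem:transport} gives $d(M_U,\phi,\alpha)=d(N_U,\phi,\alpha)$. Together with Lemma~\ref{lem:degree} this yields
\[ (1-\eps)\,w\,x_{N_U}(\phi)\leq d(N_U,\phi,\alpha)=d(M_U,\phi,\alpha)\leq w\,x_{M_U}(\phi).\]
Now let $\eps\to0$, and then exchange the roles of $M$ and $N$.
\end{proof}

\section{The $\cS$-completion and rigidity}\label{sec:rigid}

We keep the notation of the previous section. By Corollary~\ref{cor:sep} we may regard $\G$ and $\D$ as subgroups of $G$. If $H$ is an oriented surface subgroup of $\G$ or $\D$ and $V\supset\ol H$ is open, we write $[H]_V$ for the class dual to the lift of the surface to $M_V$ or $N_V$. For $V'\subset V$ the corestriction of $[H]_{V'}$ is $[H]_V$.

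\subsection{Quasi-Fuchsian surfaces}

\begin{proposition}\label{prop:surface}
Let $H\subset\G$ be a quasi-Fuchsian surface subgroup with $[H]_{V_0}\ne0$ for some $V_0$. After conjugating $\D$ inside $\wti G$, there is a quasi-Fuchsian surface subgroup $H'\subset\D$ such that $\ol{H'}=\ol H$ and $[H']_V=[H]_V$ for all open $V\supset\ol H$.
\end{proposition}

\begin{proof}
Choose open subgroups $V_0\supset V_1\supset V_2\supset\cdots$ with intersection $\ol H$. The classes $[H]_{V_j}$ are non-zero. For large $j$ the surface embeds in $M_{V_j}$, so their norm is at most $|\chi(H)|$. By Theorem~\ref{thm:norm}, the class $[H]_{V_j}$ is represented in $N_{V_j}$ by a non-empty surface $\Sigma_j$, possibly disconnected, with $|\chi(\Sigma_j)|\leq|\chi(H)|$ and with incompressible components of genus at least two.

The group $\D$ has only finitely many conjugacy classes of surface subgroups of each genus \cite[Corollary~8.8.6]{Th79}. So, after passing to a subsequence, some component of $\Sigma_j$ has fundamental group $\delta_jH'\delta_j^{-1}$, where $H'$ is a fixed oriented surface subgroup of $\D$ and the $\delta_j\in\D$ converge to an element $y\in\wti G$. Then $y\ol{H'}y^{-1}\subset\ol H$.

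We claim that $H'$ is not a virtual fiber subgroup. Otherwise $\ol{H'}$ would be normal, with abelian quotient, in an open subgroup of $G$. Every open normal subgroup of $G$ is a product of non-abelian simple groups, so $\ol{H'}$ would be open. Then $\ol H$ would be open, contrary to $\G\cap\ol H=H$. So $H'$ is quasi-Fuchsian, and by Corollary~\ref{cor:sep} the group $B'=y\ol{H'}y^{-1}$ is a copy of $\what{H'}$ inside $\ol H=\what H$.

The open subgroups $B$ of $\what H$ that contain $B'$ are completions of surface groups. Surface groups are good in the sense of Serre, so $H^2(B';\F_2)=\F_2$. This group is the direct limit of the groups $H^2(B;\F_2)=\F_2$. Hence restriction to $B'$ is an isomorphism in degree two for all small $B$. As the cup product is non-degenerate, restriction is then injective in degree one. So the genus of $B$, and with it the index of $B$, is bounded. Thus $B'$ is open in $\what H$, and
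\[ |\chi(H')|=[\what H:B']\cdot|\chi(H)|.\]
It follows that $B'=\ol H$ and that $\Sigma_j$ is connected.

Finally let $V\supset\ol H$ be open. For large $j$ we have $V_j\subset V$ and $\delta_j\in\wti Vy$. Corestricting from $V_j$ to $V$ shows that $[H]_V$ is the class of $\delta_jH'\delta_j^{-1}$. This is the conjugate by $y$ of the class $[H']_{y^{-1}Vy}$. We now replace $\D$ and $H'$ by their conjugates under $y$.
\end{proof}

\subsection{Complements of surfaces}

\begin{proposition}\label{prop:hnn}
Let $H$ and $H'$ be as in the conclusion of Proposition~\ref{prop:surface}. Let $V\supset\ol H$ be open, and suppose that the two surfaces lift to embedded non-separating surfaces $\Sigma\subset M_V$ and $\Sigma'\subset N_V$. Then $\G_V$ and $\D_V$ have the same finite quotients.
\end{proposition}

\begin{proof}
The surface $\Sigma$ presents $\G_V$ as an HNN extension with vertex group $A$ and stable letter $t$. The base edge of the Bass--Serre tree has stabilizer $H$ and runs from $A$ to $tA$. Since $\Sigma$ is quasi-Fuchsian, $A$ is convex cocompact of infinite index, and $H$ has infinite index in $A$. Define $A'$ and $t'$ for $\Sigma'$ in the same way.

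For an open normal subgroup $U$ of $G$ contained in $V$, let $\cG_U$ and $\cG'_U$ be the dual graphs of the preimages of $\Sigma$ in $M_U$ and of $\Sigma'$ in $N_U$. The group $V$ acts on both. Their vertex sets are $V/\ol AU$ and $V/\ol{A'}U$, and they have the same edge set $V/\ol HU$. In either graph, the surface belonging to the edge $v\ol HU$ is dual to the $v$-translate of the restriction of
\[ [H]_{\ol HU}=[H']_{\ol HU}\]
to $U$. The first cohomology of each dual graph injects into that of the manifold. So a function on the edges is a coboundary in $\cG_U$ if and only if it is one in $\cG'_U$. Hence the two graphs have the same circuits.

The base vertex of the tree has infinitely many neighbors, and $\G\cap\ol A=A$. So for small $U$ the graph $\cG_U$ has no loops and its base vertex has at least three distinct neighbors. A connected vertex-transitive graph with this property is 3-connected \cite[Theorem~3.4.2]{GR01}. By Whitney's theorem, a bijection of edges that preserves circuits, from a loopless 3-connected graph to a connected graph, is induced by an isomorphism of graphs \cite[Lemma~5.3.2]{Ox92}. We thus obtain an isomorphism $\cG_U\to\cG'_U$ that is the identity on edges. It is unique, and hence $V$-equivariant.

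Since $V$ is transitive on edges, this isomorphism either preserves the directions of all edges or reverses them all. After exchanging the two sides of $\Sigma'$ if necessary, we may assume that it preserves them for arbitrarily small $U$. Looking at the two ends of the base edge we find that $\ol AU=\ol{A'}U$ and $t^{-1}t'\in\ol AU$. Letting $U$ shrink gives
\[ \ol A=\ol{A'}\quad\text{and}\quad t'=ta\ \text{ for some }a\in\ol A.\]

By Corollary~\ref{cor:sep}, the group $\ol A$ is the full profinite completion of both $A$ and $A'$. So a homomorphism from $\G_V$ to a finite group $Q$ is the same as a continuous homomorphism $f\colon\ol A\to Q$ together with an element $q\in Q$ such that
\[ q^{-1}f(h)q=f(t^{-1}ht)\quad\text{for all }h\in\ol H.\]
The same description holds for $\D_V$, with $t'$ in place of $t$. The map $(f,q)\mapsto(f,qf(a))$ is therefore a bijection $\Hom(\G_V,Q)\to\Hom(\D_V,Q)$ that preserves images.
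\end{proof}

\subsection{Proof of Theorem~\ref{mainthm}}
Let $M$ and $N$ be closed hyperbolic 3-manifolds whose groups $\G$ and $\D$ have the same quotients in $\cS$. By Lemma~\ref{lem:completion} we can identify their $\cS$-completions. We also regard $\G$ and $\D$ as groups of isometries of $\HH^3$.

Take a finite cover $X$ of $M$ that contains disjoint quasi-Fuchsian surfaces $P$ and $P'$ with connected complement. Put $H=\pi_1(P)$ and $J=\pi_1(X\setminus P')$. The group $J$ is convex cocompact of infinite index, and $\HH^3/J$ contains $P$ together with a loop that crosses it once. So for every finite normal subgroup $R$ of $G$ there is an open $V_0\supset\ol JR$ with $[H]_{V_0}\ne0$. In particular Proposition~\ref{prop:surface} applies. Let $H'\subset\D$ be the subgroup that it provides.

The isometries $s$ of $\HH^3$ with $sHs^{-1}\subset\D$ form finitely many cosets $\D s$. Indeed, within its coset we may assume that $s$ moves a base point into a fixed compact set. There are then only finitely many possible images in $\D$ for the generators of $H$, and the centralizer of $H$ is finite. The subgroup $\G\cap s^{-1}\D s$ depends only on the coset. So we can choose a finite index normal subgroup $K$ of $\G$ that is contained in all those subgroups $\G\cap s^{-1}\D s$ which have finite index. Let $R$ be the product of the simple factors of $G$ of order at most $[\G:K]$.

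By Corollary~\ref{cor:sep}, applied to both groups, we can choose an open subgroup $V$ with $\ol HR\subset V\subset V_0$ such that the surfaces of $H$ and $H'$ embed in $M_V$ and $N_V$. They are non-separating, because $[H']_V=[H]_V\ne0$. By Proposition~\ref{prop:hnn} the groups $\G_V$ and $\D_V$ have the same finite quotients. Xu \cite{Xu26} proved that two lattices in $\PSL_2(\C)$ with the same finite quotients are isomorphic. By Mostow rigidity there is therefore an isometry $s$ with
\[ s\G_Vs^{-1}=\D_V.\]

As $H\subset\G_V$, this is one of the isometries considered above. So $s^{-1}\D s$ contains both $\G_V$ and $K$. Let $U$ be the normal core of $V$ in $G$. It contains $R$, so $\G/\G_U$ is a product of simple groups of order greater than $[\G:K]$. Hence $\G_UK=\G$, and therefore $\G\subset s^{-1}\D s$. Both of these groups contain $\G_V$ with index $[G:V]$. So they are equal, and $M$ and $N$ are isometric. \qed

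\end{document}
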